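\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcounter{subs}[section]
\renewcommand{\thesubs}{\thesection.\arabic{subs}}
\newcommand{\pt}{\medskip\noindent\refstepcounter{subs}\textbf{\thesubs}~}
\numberwithin{equation}{section}
\newtheorem{thm}[subs]{Theorem}
\newtheorem{lemma}[subs]{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\leR}{\leq_{\mathcal R}}
\newcommand{\leL}{\leq_{\mathcal L}}

\title{A short proof of the decomposition formula\\ for affine Hecke algebras of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xie's decomposition formula for the Kazhdan-Lusztig basis in types $\tilde C_2$ and $\tilde G_2$, for every two-sided cell and every positive weight function. Like the original proof, it starts from Guilhot's description of the cells. The expansions of products in the affine Hecke algebra are replaced by a support argument and a degree bound in dihedral groups.
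\end{abstract}

\section{Introduction}

\pt Let $W$ be an affine Weyl group of type $\tilde C_2\,(=\tilde B_2)$ or $\tilde G_2$ with a positive weight function, and let $\{C_w\}$ be the Kazhdan-Lusztig basis of its Hecke algebra $\Hm$. Guilhot \cite{G1,G2} determined the cells of $W$ for all parameters. Each two-sided cell $\cc$ is a disjoint union of right cells $bdU_d$, where $d$ runs over a set $D$ of involutions and $b$ over a finite set $B_d$. Write $\Hm_{<\cc}$ for the ideal attached to the cells below $\cc$. Modulo this ideal one has $C_{bd}=E_bC_d$ and $C_{du}=C_dF_u$ for suitable $E_b,F_u\in\Hm$. The main theorem of Xie \cite{X1} is the decomposition formula
\begin{equation}\label{eq:main}
C_{bdu}=E_bC_dF_u \mod \Hm_{<\cc}\qquad (d\in D,\ b\in B_d,\ u\in U_d).
\end{equation}
Xie derives it from the congruence
\begin{equation}\label{eq:xie}
T_bC_dT_u=T_{bdu}\mod \Hm_{<0}+\Hm_{<\cc}.
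\end{equation}
This is quoted from \cite{X2} for the lowest cell. For the other cells it is checked by expanding products in the standard basis and finding elements of $\Hm_{<\cc}$ that absorb the terms of too large a degree. The computations take a section and two appendices.

\pt We prove \eqref{eq:main} without these computations. Guilhot also showed that distinct right cells in $\cc$ are incomparable. It follows that only the coefficients of the $C_z$ with $z\in bdU_d$ have to be examined, and that $b$ can be built up one dihedral factor at a time. For most cells with $l(d)\leq2$, incomparability itself forces the required estimate, with no reference to the parameters. Otherwise the estimate comes from the $\af$-function of a dihedral group. The list of expansions is thereby replaced by six linear inequalities and one product in a dihedral Hecke algebra. The lowest cell is treated by a short norm argument.

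We use no lemma of \cite{X1} beyond its tabulation of Guilhot's cells. Incomparability is an input of \cite{X1} too, although the proof of the formula there applies it only to the right cell of $d$. We do not use the $\af$-values of $W$ or the conjectures P1-P15 for $W$, which were later established by Guilhot and Parkinson \cite{GP1,GP2}.

Several ideas come from earlier work. For generic parameters, the elements $E_b,F_u$ and the use of incomparability together with triangularity appear in Guilhot and Miemietz \cite{GM}. Degree estimates in dihedral subgroups are used for decomposition formulas in other Coxeter groups by Xie \cite{X3} and by Gao and Xie \cite{GX}. Lemma \ref{lem:step}(i) below is a relative of the star operations of Kazhdan and Lusztig. For the lowest cell the formula goes back to Xi \cite{Xi}, Blasiak \cite{Bl} and Xie \cite{X2}. Our argument for that cell uses the device, due to Kashiwara and Lusztig, of recognizing a canonical basis element by its bar invariance and its norm.

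\pt Section 2 contains notation and the degree bound. Section 3 states the facts about cells that we use. In Section 4 we state the theorem and reduce it to an estimate, and in Section 5 we complete the proof.

\section{Preliminaries}

\pt Our general reference is \cite{L}. Let $(W,S)$ be a Coxeter system with length function $l$ and Bruhat order $\leq$. Let $L$ be a positive weight function with values in a totally ordered abelian group $\Gamma$. Put $\A=\bigoplus_{\lambda\in\Gamma}\mathbb Zq^\lambda$ and $\xi_\lambda=q^\lambda-q^{-\lambda}$. The Hecke algebra $\Hm$ has the standard basis $\{T_w\}$, with $T_s^2=1+\xi_{L(s)}T_s$, and the bar invariant basis $\{C_w\}$, with $C_e=1$ and $C_s=T_s+q^{-L(s)}$. The $\A$-linear anti-involution $\flat$ sends $T_w$ to $T_{w^{-1}}$ and $C_w$ to $C_{w^{-1}}$.

For $h\in\Hm$, let $f_z(h)$ be the coefficient of $C_z$ in $h$, and put $h_{x,y,z}=f_z(C_xC_y)$. Let $\deg h$ be the largest degree of a coefficient of $h$; it is the same for the two bases. The elements of negative degree form $\Hm_{<0}$. Both in $\A$ and in $\Hm$, we write $h\equiv h'$ if $\deg(h-h')<0$. A bar invariant element of $\A$ of negative degree is zero.

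We use the usual preorders $\leL$, $\leR$, $\leq_{\mathcal{LR}}$. Thus $f_z(C_wh)\neq0$ implies $z\leR w$, and this implies that every left descent of $w$ is one of $z$. For a two-sided cell $\cc$, the notations $z\leq\cc$ and $z<\cc$ refer to $\leq_{\mathcal{LR}}$. The $C_z$ with $z<\cc$ span a two-sided ideal $\Hm_{<\cc}$, and $h\doteq h'$ means $h-h'\in\Hm_{<\cc}$.

If $w=xy$ with $l(w)=l(x)+l(y)$, we say that $w$ \emph{begins with} $x$ and that $y$ is a \emph{suffix} of $w$. In this case $w\leR x$ and $w\leL y$.

\pt For $J\subseteq S$, let $W_J$ and $\Hm_J$ be the parabolic subgroup and subalgebra, and let $w_J$ be the longest element of $W_J$ when there is one. An element that begins with each $s\in J$ begins with $w_J$. Let $X_J$ be the set of elements that begin with no $s\in J$. Every $w$ is uniquely $\pi_J(w)x$ with $\pi_J(w)\in W_J$ and $x\in X_J$. We have $T_yT_x=T_{yx}$ for $y\in W_J$ and $x\in X_J$, so $\deg(hT_x)=\deg h$ for $h\in\Hm_J$.

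Suppose that $J=\{r,s\}$ and that $rs$ has finite order $m$. For $t\in W_J$ put $\af_J(t)=\max_{x,y\in W_J}\deg h_{x,y,t}$. If $L(r)\geq L(s)$, then
\begin{equation}\label{eq:values}
\af_J(t)=\begin{cases}
L(t)&\text{if }t\in\{e,r,s,w_J\},\\
L(r)+(\frac m2-1)(L(r)-L(s))&\text{if $m$ is even and }t=sw_J,\\
L(r)&\text{otherwise},
\end{cases}
\end{equation}
and $t'\leR t$ in $W_J$ implies $\af_J(t')\geq\af_J(t)$; see \cite{L,Ge2} and the table in \cite[\S2]{G1}. Extend $\af_J$ to $W$ by $\af_J(w)=\af_J(\pi_J(w))$. By Geck's induction theorem \cite[\S4]{Ge1}, $z\leR w$ implies $\pi_J(z)\leR\pi_J(w)$ in $W_J$. Therefore
\begin{equation}\label{eq:mono}
z\leR w\ \Longrightarrow\ \af_J(z)\geq\af_J(w).
\end{equation}
In particular $\af_J$ is constant on the right cells of $W$.

\begin{lemma}\label{lem:bound}
Let $W_J$ be finite dihedral. Let $r\in J$, $v\in W_J$ and $y\in W$ satisfy $vr>v$ and $ry>y$. Then $\deg f_z(T_vC_rT_y)\leq\af_J(z)-L(r)$ for all $z\in W$.
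\end{lemma}
\pf Write $y=y'x$ with $y'\in W_J$ and $x\in X_J$. Then
\[(q^{L(r)}+q^{-L(r)})\,T_vC_rT_{y'}=(T_vC_r)(C_rT_{y'})\]
is a product of two elements of $\Hm_J$ of degree $0$. So $T_vC_rT_y=\sum_{t\in W_J}\lambda_tC_tT_x$ with $\deg\lambda_t\leq\af_J(t)-L(r)$. Now $f_z(C_tT_x)$ has degree $\leq0$ and vanishes unless $z\leR t$. Apply \eqref{eq:mono}.\qed

\section{Partition into cells}

\pt From now on $W$ has type $\tilde C_2$ or $\tilde G_2$, and $S=\{0,1,2\}$. The orders of $01,12,02$ are $4,4,2$ in type $\tilde C_2$ and $3,6,2$ in type $\tilde G_2$. Put
\[\alpha=L(2),\qquad\beta=L(1),\qquad\gamma=L(0).\]
In type $\tilde C_2$ we may assume $\alpha\geq\gamma$, and in type $\tilde G_2$ we have $\gamma=\beta$. We write $W_{12}$ for $W_{\{1,2\}}$, and so on. Let $U(p)$ be the set of elements with which some power $p^k$, $k\geq0$, begins.

The sets $D$, $B_d$, $U_d$ describing Guilhot's partition \cite{G1,G2} are tabulated in \cite[3.2, 3.3]{X1}. We need the following known facts.
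\begin{itemize}
\item[(G1)] Each two-sided cell satisfies $\cc=\cc^{-1}$, and its right cells are the sets $bdU_d$ with $d\in D$, $b\in B_d$. Here $d$ is an involution whose set of letters $I$ is a proper subset of $S$. We have $e\in B_d$, $B_d^{-1}\subseteq U_d\subseteq X_I$, and $l(bdu)=l(b)+l(d)+l(u)$ for $u\in U_d$.
\item[(G2)] If $z,w\in\cc$ and $z\leR w$, then $z\sim_{\mathcal R}w$. The same holds on the left. See \cite[Remark 6.7]{G1} and \cite[\S3.3]{GM}.
\item[(G3)] There is a two-sided cell $\cc_0$ below all the others, and it contains $w_{12}$. For this cell each $d\in D$ has the form $w_I$, with $L(d)=L(w_{12})$. Moreover $\deg h_{x,y,z}\leq L(w_{12})$ for all $x,y,z\in W$. See \cite{Br,L}.
\end{itemize}
Guilhot works with integer weights. As in \cite{X1}, we take his partition as given for any $\Gamma$. Then (G2) and the bound in (G3) carry over, since a counterexample would involve finitely many comparisons between integer combinations of $\alpha,\beta,\gamma$, and these can be reproduced by integer weights.

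\pt\label{list} Suppose that $\cc\neq\cc_0$, $B_d\neq\{e\}$ and $U_d\neq B_d^{-1}$.\footnote{The two finite cells of $\tilde G_2$ entered with $p=e$ in \cite[3.3]{X1} have $U_d=B_d^{-1}$; see \cite[Appendix A]{X1}.} The tables show that $B_d$ is closed under taking suffixes and that one of the following holds.
\begin{itemize}
\item[(a)] $d\in S$ and $B_d\subseteq W_{S\setminus\{d\}}$.
\item[(b)] $d=02$, and every $b\in B_d$ lies in $W_{01}\cup W_{12}$, except $b=0121$ in type $\tilde G_2$. In type $\tilde C_2$, either $B_d\subseteq W_{01}$ or $U_d=U(102)$. In type $\tilde G_2$, either $U_d=U(12102)$, or $\alpha\geq2\beta$ and $B_d\cap W_{12}=\{e,1,21,121\}$.
\item[(c)] The type is $\tilde C_2$, $\alpha=\gamma<\beta$, and $(d,B_d)$ is $(101,\{e,2\})$ or $(121,\{e,0\})$.
\item[(d)] We are in one of five cases:
\[
\begin{array}{|c|c|c|l|}\hline
\text{type}&d&\text{parameters}&B_d\\\hline
\tilde C_2&1010&\gamma<\alpha<2\beta+\gamma&e,\,2,\,12,\,012\\
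\tilde C_2&101&\gamma<\alpha<2\beta-\gamma&e,\,2,\,12,\,012\\
\tilde C_2&212&\alpha>\beta+\gamma&e,\,0,\,10,\,010\\
\tilde G_2&21212&2\alpha>3\beta&e,\,0,\,10,\,210,\,1210,\,01210\\
\tilde G_2&101&\alpha<2\beta&e,\,2,\,12,\,212,\,1212,\,01212\\\hline
\end{array}
\]
\end{itemize}

A suffix of an element outside $\cc_0$ is again outside $\cc_0$. This has the following consequence.

\begin{lemma}\label{lem:words}
No element outside $\cc_0$ begins with both members of one of the pairs $(2,1)$, $(01,2)$, $(12,0)$, $(212,0)$.
\end{lemma}
\pf For the first pair, the element would begin with $w_{12}$. For the other three it would begin with $02$, $101$, $20$ respectively. Removing the first letter then leaves an element that begins with both members of the preceding pair.\qed

\section{Decomposition formula}

\pt Fix a two-sided cell $\cc$. Let $g$ be an element of $D$ or the longest element of a finite parabolic subgroup, and let $I$ be its set of letters. Put $U_g=\{y\in X_I\mid gy\nless\cc\}$. For $g\in D$ this is the set in (G1), by (G2).

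\begin{lemma}\label{lem:F}
For $y\in U_g$ there is a unique element $F_y=T_y+\sum_{y'\in U_g,\,y'<y}\lambda_{y'}T_{y'}$ such that $C_{gy}\doteq C_gF_y$. All the $\lambda_{y'}$ have negative degree.
\end{lemma}
\pf If $z\leR g$ and $z\nless\cc$, then $z\in gU_g$. This follows from (G2) if $g\in D$, and from left descents if $g=w_I$. Since $C_gT_y\equiv T_{gy}$, we obtain $C_gT_y\doteq C_{gy}+\sum_{y'\in U_g,\,y'<y}\mu_{y'}C_{gy'}$ with $\deg\mu_{y'}<0$. Invert this unitriangular system.\qed

For $d\in D$, $b\in B_d$ and $u\in U_d$, take $g=d$ and put $E_b=(F_{b^{-1}})^\flat$. Then $C_{du}\doteq C_dF_u$ and $C_{bd}\doteq E_bC_d$. These are the elements $E_b,F_u$ of \cite{X1}.

\begin{thm}[Xie's decomposition formula]\label{th:dec}
Let $W$ be of type $\tilde C_2$ or $\tilde G_2$ with any positive weight function, and let $\cc$ be any two-sided cell. For $d\in D$, $b\in B_d$ and $u\in U_d$ we have
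\[C_{bdu}\doteq E_bC_dF_u\qquad\text{and}\qquad C_{bd}C_{du}\doteq h_{d,d,d}\,C_{bdu}.\]
\end{thm}

Fix $d$ and put $Z_{b,u}=E_bC_dF_u$. This element is $T_{bdu}$ plus a combination of $T_w$ with $l(w)<l(bdu)$. Call $b\in B_d$ \emph{good} if $Z_{b,u}\doteq C_{bdu}$ for all $u\in U_d$. The element $e$ is good. By part (ii) of the next lemma, the theorem says that every $b$ is good.

\begin{lemma}\label{lem:Z}
\begin{itemize}
\item[(i)] Modulo $\Hm_{<\cc}$, the element $Z_{b,u}$ is a combination of the $C_z$ with $z\in bdU_d$, and its coefficients are bar invariant.
\item[(ii)] $C_{bd}C_{du}\doteq h_{d,d,d}Z_{b,u}$.
\item[(iii)] If $u\in B_d^{-1}$, then $Z_{b,u}\doteq C_{bdu}$.
\end{itemize}
\end{lemma}
\pf (i) The first claim follows from $Z_{b,u}\doteq C_{bd}F_u$ and (G2). For the second,
\[\overline{Z_{b,u}}=\overline{E_bC_d}\;\overline{F_u}\doteq E_bC_d\overline{F_u}=E_b\overline{C_dF_u}\doteq Z_{b,u}.\]

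(ii) We have $C_dC_d\in\Hm_I$ and $dU_d\cap W_I=\{d\}$. So $C_dC_d\doteq h_{d,d,d}C_d$ by (G2).

(iii) Let $z=bdu'$ with $u'\in U_d$ and $f_z(Z_{b,u})\neq0$. As $Z_{b,u}\doteq E_bC_{du}$, we have $z\leL du$. Also $z\leL du'$. By (G2), $du'$ lies in the left cell of $du$. This cell is $U_d^{-1}du$, and $du$ is its unique shortest element. But $l(z)\leq l(bdu)$. So $z=bdu$, and the coefficient is $1$.\qed

\begin{lemma}\label{lem:red}
Let $b,b'\in B_d$, where $b'$ is good and $b=vb'$ with $l(b)=l(v)+l(b')$. Let $g=w_I$ for a set $I$ of left descents of $b'd$; if $b'=e$, we also allow $g=d$. Suppose that for all $z\in bdU_d$ and $y\in U_g$ we have $\deg f_z(T_vC_gT_y)\leq0$, and that
\begin{equation}\label{eq:est}
f_z(T_vC_gT_y)\equiv\delta_{z,vgy}
\end{equation}
whenever $gy\in b'dU_d$. Then $b$ is good.
\end{lemma}
\pf Let $z\in bdU_d$ and $u\in U_d$. The difference $T_vC_{b'd}-C_{bd}$ is a combination of $C_x$ with $x\leq\cc$ and $l(x)<l(bd)$. Such an $x$ is too short to lie in $bdU_d$, so $f_z(C_xF_u)=0$ by (G2). Since $b'$ is good,
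\[f_z(Z_{b,u})=f_z(T_vC_{b'd}F_u)=f_z(T_vC_{b'du}).\]
Write $b'du=gy$ with $y\in U_g$, and expand $C_{gy}$ by Lemma \ref{lem:F}. The hypotheses give $f_z(Z_{b,u})\equiv\delta_{z,bdu}$. Now apply Lemma \ref{lem:Z}(i).\qed

\pt \textit{Remark.} The lemmas of this section hold for any cell of any Coxeter group that satisfies (G1) and (G2). In that generality, Lemma \ref{lem:red} with $b'=e$ shows that \eqref{eq:xie} implies \eqref{eq:main}. Such a conditional statement is \cite[Theorem 4.7]{X1}. It does not assume (G2). Instead, its proof treats every $b'\leq b$ with $b'^{-1}\in U_d$ as an element of $B_d$. With this proviso (G2) is not needed here either. Indeed, for $g=d$ the first sentence in the proof of Lemma \ref{lem:F} follows from Geck's theorem and \cite[Assumption 4.1(i,d), (ii,b)]{X1}. Then $Z_{b,u}$ is bar invariant modulo $\Hm_{<\cc}$ as above, and applying \eqref{eq:xie} to each of its terms gives $Z_{b,u}\doteq C_{bdu}$.

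\section{Proof of Theorem \ref{th:dec}}

\pt \textbf{The lowest cell.} Let $\cc=\cc_0$, so that $\Hm_{<\cc}=0$. Let $\tau$ be the trace on $\Hm$ with $\tau(T_w)=\delta_{w,e}$. The $T_w$ are orthonormal for the form $\langle h,h'\rangle=\tau(h^\flat h')$. For $u\in U_d$ put $G_u=C_{du}C_{u^{-1}d}=G_u^\flat$. By Lemma \ref{lem:Z}(ii),
\[h_{d,d,d}^2\,\langle Z_{b,u},Z_{b,u}\rangle=\tau(C_{u^{-1}d}C_{db^{-1}}C_{bd}C_{du})=\langle G_{b^{-1}},G_u\rangle.\]
By (G3), $\deg G_u\leq L(d)$, and $h_{d,d,d}$ has leading term $q^{L(d)}$ since $d=w_I$. Let $n_u$ be the integer vector formed by the coefficients of $q^{L(d)}T_w$ in $G_u$, for $w\in W$. Then
\[\langle Z_{b,u},Z_{b,u}\rangle\equiv n_{b^{-1}}\cdot n_u.\]
We know that $Z_{b,u}=C_{bdu}$ if $b=e$ or $u=b^{-1}$. Hence $n_e\cdot n_u=1$ for all $u\in U_d$, and $n_{b^{-1}}\cdot n_{b^{-1}}=1$. It follows that $n_{b^{-1}}-n_e$ has norm $0$. So $\langle Z_{b,u},Z_{b,u}\rangle\equiv n_e\cdot n_u=1$ for all $b$ and $u$.

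The left side is the sum of the squares of the coefficients of $Z_{b,u}$ in the standard basis, and $T_{bdu}$ has coefficient $1$. All other coefficients therefore have negative degree. By bar invariance, $Z_{b,u}=C_{bdu}$.

\pt \textbf{Two criteria.} From now on $\cc\neq\cc_0$. The first criterion does not involve the parameters.

\begin{lemma}\label{lem:short}
Let $d=rr'$ with $r'\in S$, $J=S\setminus\{r'\}$ and $r\in J\cup\{e\}$. If $r'U_d\subseteq X_J$, then every $b\in B_d\cap W_J$ is good.
\end{lemma}
\pf Write $u\in U_d$ as $yx$ with $y\in W_J$ and $x\in X_J$, and put $h=q^{-L(r')}T_bC_rT_y\in\Hm_J$. The element $r'u$ lies in $X_J$, and hence so does $r'y$. From $C_d=C_r(T_{r'}+q^{-L(r')})$ we get
\[T_bC_dT_y\equiv T_{bdy}+h,\qquad T_bC_dT_u\equiv T_{bdu}+hT_x.\]
Let $z\in bdU_d$, and let $t\in W_J$ satisfy $z\leR t$. The letter $r'$ does not occur in $t$, so $t\notin bdU_d$. By (G2), $t\nleq\cc$. Thus $f_t(T_bC_dT_y)=0$, and the first congruence gives $f_t(h)\equiv0$. Only such $t$ contribute to $f_z(hT_x)=\sum_tf_t(h)f_z(C_tT_x)$, so $f_z(hT_x)\equiv0$. By the second congruence, Lemma \ref{lem:red} applies with $b'=e$ and $g=d$.\qed

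For the second criterion, let $b=vb'$ be as in Lemma \ref{lem:red}, with $b'$ good. Assume that $e\neq v\in W_J$, where $J=\{r,s\}$ and $r$ is a left descent of $b'd$. Put
\[\nu=\af_J(bd)-L(r).\]
Lemma \ref{lem:bound} gives
\begin{equation}\label{eq:nu}
\deg f_z(T_vC_rT_y)\leq\nu\qquad(z\in bdU_d,\ ry>y).
\end{equation}
If $g\in W_I$ is as in Lemma \ref{lem:red} and $rg<g$, then $C_g=C_r\sum_tp_tT_t$, summed over $t\in W_I$ with $rt>t$. Here $p_{rg}=1$ and the other $p_t$ have negative degree. Call $t$ \emph{free} if $tU_g\subseteq X_J$. Note that if $rg$ is free, then $\pi_J(bd)=vr$.

\begin{lemma}\label{lem:step}
In this setting, each of the following conditions implies that $b$ is good.
\begin{itemize}
\item[(i)] $\nu=0$, and either $L(r)>L(s)$ or $rs$ has order $3$.
\item[(ii)] For some $g$ as above, $rg$ is free and $\deg p_t<-\nu$ for every $t$ that is not free.
\end{itemize}
\end{lemma}
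\pf (i) We apply Lemma \ref{lem:red} with $g=r$. By \eqref{eq:nu}, it remains to prove \eqref{eq:est} for $ry\in b'dU_d$. Write $y=y'x$ with $y'\in W_J$ and $x\in X_J$. Then $\af_J(vry')=\af_J(bd)=L(r)$. If $rs$ has order $3$, then \eqref{eq:values} forces $y'=e$. If $L(r)>L(s)$, it shows that the reduced product $vry'$ has no factor $rsrsr$, so $v$ or $y'$ lies in $\{e,s\}$. In both cases $\deg(T_vT_{y'})<L(r)$, whence
\[T_vC_rT_y=T_{vry}+q^{-L(r)}T_vT_{y'}T_x\equiv T_{vry}.\]

(ii) For $y\in U_g$ we have $T_vC_gT_y=\sum_tp_tT_vC_rT_{ty}$. If $t$ is free, then $T_vC_rT_{ty}\equiv T_{vrty}$. Otherwise $f_z(p_tT_vC_rT_{ty})\equiv0$ by \eqref{eq:nu}. So \eqref{eq:est} holds for all $y\in U_g$.\qed

By Lemma \ref{lem:Z}(iii), only the cases in \ref{list} remain. We use induction on $l(b)$. The following elements are postponed to \ref{last}:
\begin{equation}\label{eq:post}
b=0121,\ 01210,\ 01212\text{ in type }\tilde G_2;\qquad b=012\text{ in type $\tilde C_2$ with }\gamma<\beta.
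\end{equation}

\pt \textbf{Cases (a), (b), (c).} In case (a), the only left descent of an element of $dU_d$ is $d$. So Lemma \ref{lem:short} applies with $r=e$.

In case (b), Lemma \ref{lem:words} gives $2U_d\subseteq X_{01}$, so Lemma \ref{lem:short} covers $b\in W_{01}$. The words $0(102)^k$ in type $\tilde C_2$ and $0(12102)^k$ in type $\tilde G_2$ can be rewritten only by using $02=20$. So for these two choices of $U_d$ we have $0U_d\subseteq X_{12}$, and Lemma \ref{lem:short} covers $b\in W_{12}$ too. This leaves $b=21,121$ in type $\tilde G_2$ with $\alpha\geq2\beta$. Here $\af_{12}(bd)=\af_{12}(b2)=\alpha$, and Lemma \ref{lem:step}(i) applies with $b'=e$ and $r=2$.

In case (c), let $b\neq e$ and $J=\{1,b\}$. Then $\af_J(bd)=\af_J(b1)=\beta$, and Lemma \ref{lem:step}(i) applies with $b'=e$ and $r=1$.

\pt \textbf{Case (d).} In the parameter ranges concerned, the dihedral basis elements are as follows \cite[Ch.~7]{L}. In type $\tilde C_2$,
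\begin{align*}
C_{1010}&=C_1(\underline{T_{010}}+q^{-\gamma}\underline{T_{01}}+q^{-\beta-\gamma}T_0+q^{-\beta-2\gamma}),\\
C_{101}&=C_1(\underline{T_{01}}+q^{-\beta}T_0-q^{-\beta}\xi_\gamma),\\
C_{212}&=C_2(\underline{T_{12}}+q^{-\alpha}T_1-q^{-\alpha}\xi_\beta),\qquad C_{02}=C_0(\underline{T_2}+q^{-\alpha}).
\end{align*}
In type $\tilde G_2$,
\begin{align*}
C_{21212}&=C_2\big(\underline{T_{1212}}+q^{-\alpha}T_{121}-q^{-\alpha}\xi_\beta\underline{T_{12}}-q^{-2\alpha}\xi_\beta T_1+q^{-2\alpha}(1+\xi_\beta^2)\big),\\
C_{101}&=C_1(\underline{T_{01}}+q^{-\beta}T_0+q^{-2\beta}).
\end{align*}
We apply Lemma \ref{lem:step}(ii) with the data below. Here $-\theta$ is the largest degree of a coefficient of a term that is not underlined.
{\small
\[
\begin{array}{|c|l|l|c|c|c|c|}\hline
\text{type}&(d,b')&v&g&r,s&\nu\text{ is at most}&\theta\\\hline
\tilde C_2&(1010,e)&2,\,12&1010&1,2&|\alpha-\beta|&\beta+\gamma\\\hline
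\tilde C_2&(101,e)&2,\,12&101&1,2&|\alpha-\beta|&\beta-\gamma\\\hline
\tilde C_2&(212,e)&0&212&2,0&\gamma&\alpha-\beta\\\hline
\tilde C_2&(212,0);&1,\,01&02&0,1&|\beta-\gamma|&\alpha\\
&(1010,2)\text{ if }\gamma\geq\beta&&&&&\\\hline
\tilde G_2&(21212,e)&0&21212&2,0&\beta&\min(\alpha,2\alpha-2\beta)\\\hline
\tilde G_2&(101,e)&2,\,12,\,212;&101&1,2&\max(0,\alpha-\beta)&\beta\\
&&1212\text{ if }\alpha\geq\beta&&&&\\\hline
\end{array}
\]}%
Each underlined $t$ is a suffix of $g$, and it begins with $2$, $01$ or $12$ according as $s=1$, $2$ or $0$. For $y\in U_g$ we have $gy\notin\cc_0$, so $ty$ does not begin with $s$, by Lemma \ref{lem:words}. It does not begin with $r$ either, so $t$ is free. The bounds on $\nu=\af_J(vr)-L(r)$ are then read off from \eqref{eq:values}. In each row the parameter conditions in \ref{list}(d) give $\nu<\theta$, so $vb'$ is good.

For $d=101$ in type $\tilde C_2$ we always have $\gamma<\beta$. So, apart from \eqref{eq:post}, two situations are left, both in type $\tilde G_2$.

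First let $d=21212$ and $b=v0$ with $v\in\{1,21,121\}$. Then $bd=v2\cdot01212$ and $\af_{12}(bd)=\af_{12}(v2)=\alpha$. Lemma \ref{lem:step}(i) applies with $b'=0$ and $r=2$.

Next let $d=101$, $b=1212$ and $\alpha<\beta$. With the data of the last row, $\nu=2\beta-2\alpha<2\beta$. So the proof of Lemma \ref{lem:step}(ii) accounts for every term except $q^{-\beta}T_bC_1T_{0y}$. As $0y$ is a suffix of $dy=010y$, Lemma \ref{lem:words} gives $0y=y'x$ with $y'\in\{e,2,21\}$ and $x\in X_{12}$. Since $\alpha<\beta$,
\[T_bC_1T_2=T_{121212}+q^{-\beta}T_bT_2\equiv C_{121212}\doteq0.\]
Hence, for each of the three values of $y'$, we have $T_bC_1T_{y'}\doteq h$ with $h\in\Hm_{12}$ and $\deg h<\beta$. Thus $f_z(q^{-\beta}T_bC_1T_{0y})\equiv0$ for $z\in\cc$, and $b$ is good.

\pt\label{last} \textbf{The elements \eqref{eq:post}.} Write $b=0b'$ and take $v=s=0$, $r=1$. In type $\tilde G_2$ we have $bd=01x$, where the suffix $x$ begins with $212$. So $x\in X_{01}$ by Lemma \ref{lem:words}. In type $\tilde C_2$ we have $bd=01\cdot2101$ or $010\cdot2101$, and $2101\in X_{01}$. In all cases $\af_{01}(bd)=\beta$, and Lemma \ref{lem:step}(i) shows that $b$ is good. Theorem \ref{th:dec} is proved.\qed

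\end{document}
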